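# TOP-SWAP SHUFFLING THROUGH INDEPENDENT POINTS ON A CIRCLE

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Bhatnagar, Caputo, Tetali and Vigoda that the top-swap chain on $n$ cards in $k$ decks has relaxation time $\Theta(n+k)$. We represent the cards and the bases of the decks by independent points on a circle and apply the Efron–Stein inequality. The argument is self-contained and treats all $k\ge2$ at once. It shows that the relaxation time lies between $(n+k)/2$ and $48(n+k)$.

**1. Introduction.** In a translocation, two chromosomes break and exchange their ends. Random translocations were proposed as a model of genome evolution by Sankoff and Ferretti [8], and Durrett [5] asked how quickly Markov chains of this kind approach equilibrium. For the *top-swap* chain, in which genes are cards and chromosomes are decks, Bhatnagar, Caputo, Tetali and Vigoda [1] determined the relaxation time up to a constant factor.

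Their proof treats two decks first. It compares top-swaps with modified transpositions and then with a balanced-swap chain, using the spectral gap of random transpositions. It passes to $k$ decks through two deck-averaging processes, analyzed by the spectral method of Cancrini, Caputo and Martinelli [2]. We know of no other proof. The one below needs no reduction to two decks, no eigenvalue computation and no result about another shuffle.

Fix $n\ge1$ and $k\ge2$, and put $N=n+k$. Let $\Omega$ be the set of arrangements of $n$ distinct cards in $k$ labeled, ordered, possibly empty decks. Under deck $i$ we place a *base* $b_i$, which we count as an element of that deck. Let $V$ be the set of all $N$ cards and bases. The positions at which a deck can be cut then correspond to its elements, with one position directly above each.

If $u,v\in V$ lie in different decks of $\eta\in\Omega$, let $T_{u,v}\eta$ be obtained by exchanging the pile strictly above $u$ with the pile strictly above $v$. Otherwise let $T_{u,v}\eta=\eta$. For example, writing decks from bottom to top, $T_{4,b_2}$ acts as

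$$
(b_1\ \underline{4}\ 1\ 6)\ (\underline{b_2}\ 2\ 5)\ (b_3\ 3)
\quad\Longrightarrow\quad
(b_1\ 4\ 2\ 5)\ (b_2\ 1\ 6)\ (b_3\ 3).
$$

One step of the chain applies $T_{u,v}$ with $u,v$ independent and uniform in $V$. Each $T_{u,v}=T_{v,u}$ is an involution, so the uniform measure $\nu$ on $\Omega$ is reversible. Write $\nabla_{u,v}f(\eta)=f(T_{u,v}\eta)-f(\eta)$. The Dirichlet form and the relaxation time, normalized as in [1], are

$$
\mathcal E(f)=\frac1{2N^2}\sum_{u,v\in V}\nu\big[(\nabla_{u,v}f)^2\big],
\qquad
\tau(n,k)=\sup_{f\text{ nonconstant}}\frac{\operatorname{Var}_\nu(f)}{\mathcal E(f)}.
$$

The following is Theorem 1.1 of [1], with explicit constants.

THEOREM 1.1. *For all $n\ge1$ and $k\ge2$,*

$$
\tfrac12(n+k)\le\tau(n,k)\le48(n+k).
$$

REMARK 1.1. As noted in [1], the upper bound carries over to Durrett's chain, in which two cuts in the same deck invert the segment between them. These moves preserve reversibility and only add nonnegative terms to $\mathcal E$.

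Section 2 describes the idea. Sections 3 and 4 contain the proof.

**2. High-level proof description.** Drop the cards and the bases independently on a circle, and read each deck clockwise from its base. The resulting arrangement is uniform, so the Efron–Stein inequality bounds the variance by the effect of moving one point at a time.

2.1. *Moves that leave a deck.* Moving a point into the arc of another deck takes at most two top-swaps, so we want to use only such moves. For a base, this condition is met by every move or by its reverse. For a card, the condition is restrictive only when its deck occupies almost the whole circle. We avoid that situation by moving the bases first. Balance is thus a condition on the lengths of arcs, which are independent of the locations of the cards. We never have to control the number of cards in a deck.

2.2. *Relation to earlier work.* Generating a random order from independent uniform labels is folklore. Inequality (3.3) below is a crude form of the two-block inequality of Cancrini, Martinelli, Roberto and Toninelli [3]; see also Hartarsky [7]. That inequality was brought to this problem in [1, Lemma 3.2], following a suggestion of Martinelli. Routing a move within a deck through another deck, and simulating a local move by two top-swaps, have counterparts in [1, Lemmas 3.3 and 3.4]. Both are comparison arguments in the sense of Diaconis and Saloff-Coste [4]. The test function for the lower bound is that of [1].

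What we add is the circle representation, with an independent point for each base, and the use of arc lengths to express balance.

**3. Analysis of the points on the circle.** Let $U=(U_z)_{z\in V}$ be independent uniform points on a circle of length one. We ignore the null event that two points coincide. The bases cut the circle into $k$ *arcs*, each running clockwise from a base (included) to the next base (excluded). Let $\eta(U)$ be the arrangement whose $i$th deck lists, in clockwise order, the elements in the arc starting at $b_i$.

The cyclic order of the $N$ points is uniform. Every arrangement comes from exactly $(k-1)!$ cyclic orders, one for each cyclic order of its decks. Hence $\eta(U)$ has law $\nu$.

Fix $f:\Omega\to\mathbb R$ and set $F(U)=f(\eta(U))$. Let $W$ be one more independent uniform point, and let $U^z$ be $U$ with $U_z$ replaced by $W$. Define

$$
\Delta_z=F(U^z)-F(U),\qquad G_z=\mathbf E\big[\Delta_z^2\,\mathbf 1_{O_z}\big],
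\tag{3.1}
$$

where $O_z$ is the event that $W$ and $U_z$ lie in different arcs of $U$.

For $S\subset V$, let $\mathbf E_S$ and $\operatorname{Var}_S$ denote the mean and variance over $(U_z)_{z\in S}$, with the other points held fixed. We abbreviate $\{z\}$ to $z$. The Efron–Stein inequality [6, 9] states that

$$
\operatorname{Var}_S(F)\le\sum_{z\in S}\mathbf E_S\big[\operatorname{Var}_z(F)\big].
\tag{3.2}
$$

It holds because the $\mathbf E_z$ are commuting orthogonal projections, so that $1-\prod_{z\in S}\mathbf E_z\le\sum_{z\in S}(1-\mathbf E_z)$ as quadratic forms.

PROPOSITION 3.1. *For every $f:\Omega\to\mathbb R$,*

$$
\operatorname{Var}_\nu(f)\le6\sum_{z\in V}G_z.
$$

PROOF. Let $C$ be the set of cards and $B$ the set of bases. Write $U=(X,Y)$, where $X$ lists the points of the cards and $Y$ those of the bases. The points of $b_1$ and $b_2$ split the circle into two intervals $I$ and $J$, each a union of arcs. Take $I$ to start at $b_1$. Its length $p$ is uniform on $[0,1]$, so the weight $w(Y)=p(1-p)$ satisfies $w\le1/4$ and $\mathbf E[w]=1/6$.

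*Separating bases from cards.* For a fixed value $y$ of $Y$, put $m(y)=\mathbf E[F(X,y)]$. Then

$$
\operatorname{Var}_\nu(f)\le\mathbf E\big[(F(X,Y)-m(y))^2\big]
\le2\,\mathbf E\big[(F(X,Y)-F(X,y))^2\big]+2\operatorname{Var}\big(F(X,y)\big).
$$

Multiply by $w(y)$ and average over $y$ with respect to the law of $Y$. In the first term on the right, use $w\le1/4$ and the fact that the average of $\mathbf E[(F(X,Y)-F(X,y))^2]$ is $2\,\mathbf E[\operatorname{Var}_B(F)]$. This gives

$$
\tfrac16\operatorname{Var}_\nu(f)\le\mathbf E[\operatorname{Var}_B(F)]+2\,\mathbf E[w\operatorname{Var}_C(F)].
\tag{3.3}
$$

Since $w$ does not depend on $X$, (3.2) yields

$$
\tfrac16\operatorname{Var}_\nu(f)\le\sum_{z\in B}\mathbf E[\operatorname{Var}_z(F)]+\sum_{z\in C}\mathbf E[2w\operatorname{Var}_z(F)].
\tag{3.4}
$$

It remains to show that the term indexed by $z$ is at most $G_z$.

*Moving a base.* Let $z\in B$, and fix another base $b$. Let $R$ be the event that, going clockwise from $U_b$, we meet $W$ before $U_z$. The arc starting at $U_z$ ends no later than $U_b$, so $R\subset O_z$. Interchanging $U_z$ and $W$ preserves the joint law of the points and the value of $\Delta_z^2$, and it turns $R$ into its complement. Therefore

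$$
\mathbf E[\operatorname{Var}_z(F)]=\tfrac12\mathbf E[\Delta_z^2]=\mathbf E[\Delta_z^2\mathbf 1_R]\le G_z.
$$

*Moving a card.* Let $z\in C$. Fix $(U_u)_{u\ne z}$, and let $h(t)$ be the value of $F$ when $U_z=t$. Let $\alpha$ and $\beta$ be independent and uniform on $I$ and $J$, respectively, and put $c=\mathbf E[h(\alpha)]$. Then

$$
\begin{aligned}
\operatorname{Var}_z(F)&\le p\,\mathbf E[(h(\alpha)-c)^2]+(1-p)\,\mathbf E[(h(\beta)-c)^2]\\
&\le\mathbf E[(h(\alpha)-c)^2]+\mathbf E[(h(\beta)-c)^2]
=\mathbf E[(h(\alpha)-h(\beta))^2].
\end{aligned}
$$

Multiplying by $2w=2|I||J|$ gives

$$
2w\operatorname{Var}_z(F)\le\iint_{(I\times J)\cup(J\times I)}(h(t)-h(t'))^2\,dt\,dt'.
$$

The event $O_z$ holds whenever $(U_z,W)$ lies in this domain. Averaging over the fixed points, we obtain $\mathbf E[2w\operatorname{Var}_z(F)]\le G_z$. □

**4. From moving points to top-swaps.** Write $\eta=\eta(U)$ and $\eta^z=\eta(U^z)$. Among the $N$ points of $U$, let $a(z)$ be the element immediately preceding $U_z$ in the clockwise order, and let $v$ be the element immediately preceding $W$. Thus $O_z$ is the event that $z$ and $v$ lie in different decks of $\eta$.

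Let $M_z$ be the event that $v\notin\{a(z),z\}$. Equivalently, $U_z$ and $W$ are not neighbors among the $N+1$ points. Outside $M_z$, the move leaves the cyclic order unchanged, and $\Delta_z=0$.

4.1. *Two top-swaps suffice.* The next lemma applies to cards and bases alike.

LEMMA 4.1. *On $O_z\cap M_z$, we have $\eta^z=T_{a(z),v}\,T_{z,v}\,\eta$.*

PROOF. Encode an arrangement by the map $s$ that sends $u\in V$ to the card directly above it, or to $\varnothing$ if there is none. A top-swap at two elements of different decks exchanges their $s$-values. On the circle, $s(u)$ is the clockwise successor of $u$, replaced by $\varnothing$ when that successor is a base.

Put $a=a(z)$. On $M_z$, the elements $a,z,v$ are distinct. Moving $z$ from just after $a$ to just after $v$ changes only their three successors. Namely, $a$ receives the old successor of $z$, $z$ receives that of $v$, and $v$ receives that of $a$. The effect on $s$ is that of exchanging the values at $z$ and $v$, and then exchanging the values at $a$ and $v$.

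On $O_z$, the first exchange is the top-swap $T_{z,v}$. Suppose that $a$ and $v$ lay in the same deck of $T_{z,v}\eta$. The second exchange would then close the cards above the lower of the two, up to and including the higher, into a cycle of $s$. This is impossible, because the result is the arrangement $\eta^z$. So the second exchange is the top-swap $T_{a,v}$. □

4.2. *Proof of the upper bound completed.* By Lemma 4.1, on $O_z\cap M_z$ we have $T_{z,v}\eta=T_{a(z),v}\eta^z$, and hence

$$
\Delta_z=\nabla_{z,v}f(\eta)-\nabla_{a(z),v}f(\eta^z).
$$

It follows that

$$
G_z\le2\,\mathbf E\big[(\nabla_{z,v}f(\eta))^2\big]+2\,\mathbf E\big[(\nabla_{a(z),v}f(\eta^z))^2\,\mathbf 1_{M_z}\big].
\tag{4.1}
$$

Interchange $U_z$ and $W$ once more. This preserves the joint law and the event $M_z$, and it interchanges $\eta$ with $\eta^z$. On $M_z$, it also interchanges $a(z)$ with $v$. Since $\nabla_{a(z),v}=\nabla_{v,a(z)}$, we may replace $\eta^z$ by $\eta$ in (4.1) and then drop the indicator.

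Now sum over $z$. For every $U$, the map $z\mapsto a(z)$ is a permutation of $V$, so the two terms have the same sum. Moreover, the cyclic order of all $N+1$ points is uniform, so $v$ is uniform on $V$ and independent of $\eta$. Therefore

$$
\sum_{z\in V}G_z\le4\sum_{u\in V}\mathbf E\big[(\nabla_{u,v}f(\eta))^2\big]
=\frac4N\sum_{u,u'\in V}\nu\big[(\nabla_{u,u'}f)^2\big]
=8N\,\mathcal E(f).
\tag{4.2}
$$

Together with Proposition 3.1, this gives $\operatorname{Var}_\nu(f)\le48N\,\mathcal E(f)$.

4.3. *The matching lower bound.* Following [1, Section 5.2], let $f$ be the indicator that the first deck is empty. On the circle, this means that the successor of $b_1$ is a base, which has probability $q=(k-1)/(N-1)$. Thus $\operatorname{Var}_\nu(f)=q(1-q)=qn/(N-1)$.

An empty first deck becomes nonempty exactly when one chosen element is $b_1$ and the other is one of the $n$ elements with a card directly above it. There are $2n$ such ordered pairs, so $\mathcal E(f)=2nq/N^2$. Consequently,

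$$
\tau(n,k)\ge\frac{N^2}{2(N-1)}\ge\frac N2.
$$

This proves Theorem 1.1. □
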